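\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal Decentralized Search in Small World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal decentralized search time, up to polylogarithmic factors, in spatial random graphs on the torus of dimension $d\ge2$. The mean degree is bounded, and the connection probability may be any nonincreasing function of distance, apart from one critical case that is conjectured not to occur. No underlying lattice is assumed. The search time is the sum of an explicit function of the connection probabilities and a random term governed by the local limit at the target. Best-first search attains it without knowing the model. This gives a necessary and sufficient condition for navigability. It also shows that Kleinberg's theorem does not survive edge failures. At his exponent $\ell=d$, under any positive failure rate, a positive fraction of reachable targets need a nearly exhaustive search, and we find the limit law of the search exponent. No power law is then navigable, and the best search time among power laws is $\exp(\Theta(\sqrt{\log n}))$.
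\end{abstract}

\maketitle

\section{Introduction}

Short paths in a network are useful only if they can be found. Kleinberg \cite{Kle} made this precise on a lattice of side $n$ with random shortcuts whose probability decays as distance to the power $-\ell$. When $\ell$ equals the dimension $d$, greedy routing takes $O(\log^2n)$ steps. For every other exponent, all decentralized algorithms need polynomial time. His upper bound uses the lattice in an essential way, since the lattice guarantees every node a neighbor closer to the target.

Alimohammadi, I\c{s}\i k and Saberi \cite{AIS} identified the local limits of Kleinberg's model. They observed that the limit changes at $\ell=d=2$, and proposed this as an explanation of the search threshold. They also proved that the giant component under bond percolation is determined by the limit when $\ell<2$, and when $\ell>2$ and the lattice itself percolates. Their work suggests two questions. Can the search time be computed from a local limit? And is a small world still searchable after some of its edges fail?

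\subsection*{Our contributions.}
We answer both questions for independent edges and a general nonincreasing connection probability $f$. Up to polylogarithmic factors, the optimal time to find a target $t$ is
\[
\xi_t^{\,d}+\max_{R}\frac{R}{\sum_{|x|\le R}|x|f(x)},
\]
where $\xi_t$ is the least length such that edges up to that length join $t$ to a large component. The lower bound holds for all decentralized algorithms, and the upper bound is attained by best-first search (Theorem~\ref{thm:main}). Whether $\xi_t\le R$ can be read from a bounded neighborhood of $t$, with edges marked by their lengths (Theorem~\ref{thm:local}).

The formula characterizes the navigable networks with unreliable edges. Almost all edges must have polylogarithmic length, and edges must still carry the search at every scale (Corollary~\ref{cor:nav}). Kleinberg's law violates the first condition. After bond percolation its search time is $n^{dU+o(1)}$, where $U$ is a bottleneck value in a marked local limit (Theorem~\ref{thm:critical}). The best exponent moves to $d+\Theta(1/\sqrt{\log n})$, and even this exponent is not navigable (Theorem~\ref{thm:other}).

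\section{Spatial Networks and Decentralized Search}

Fix $d\ge2$. On the torus $\T=(\Z/n\Z)^d$ and on $\Z^d$, let $|x-y|$ be the lattice ($\ell^1$) distance and $B(x,r)$ the closed ball. Let $\Delta$ be the diameter of $\T$.

A \emph{kernel} is a nonincreasing function $f:\{1,2,\dots\}\to[0,1]$. For a vector $x\neq 0$ we write $f(x)=f(|x|)$, and we set $f(0)=0$. The graph with kernel $f$ joins each pair $x,y$ independently with probability $f(x-y)$. Its mean degree is $\|f\|=\sum_xf(x)$. Bond percolation with retention probability $p$ replaces $f$ by $pf$.

On $\Z^d$, let $\theta(f)$ be the probability that the origin lies in an infinite cluster, and say that $f$ \emph{percolates} if $\theta(f)>0$. Call $f$ \emph{exceptional} if it percolates but $pf$ does not for any $p<1$. This would mean an infinite cluster at criticality, and exceptional kernels are believed not to exist. A summable kernel is not exceptional if $\liminf_r r^d\sum_{|x|>r}f(x)=0$ \cite[Theorem 1.1]{Pei}, which covers finite range. It is also not exceptional if $f(r)\ge cr^{-\ell}$ for some $\ell<2d$ \cite{Ber}.

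\begin{definition}[Admissible sequence]
A sequence of kernels $f_n$ on $\T$ is admissible if
\begin{itemize}
\item[(A1)] $f_n(1)>0$ and $\|f_n\|\le D$ for a constant $D$;
\item[(A2)] no pointwise limit of a subsequence of $(f_n)$ is exceptional.
\end{itemize}
\end{definition}

Let $G=G_n$ be the graph on $\T$ with kernel $f=f_n$, and let $G_{\le R}$ consist of its edges of length at most $R$. Write $\cC(x)$ and $\cC_R(x)$ for the components of $x$ in these two graphs. The source $s$ and the target $t$ are independent uniform vertices.

\begin{definition}[Decentralized search]
Initially only $s$ is discovered. At each step the algorithm queries a discovered vertex and learns its neighbors, which become discovered. The algorithm may be randomized, and it may use the kernel, the position of $t$, and everything it has learned. The search time $T$ is the number of queries made until $t$ is discovered, with $T=\infty$ if this never happens.

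Best-first search always queries a discovered, unqueried vertex closest to $t$, breaking ties by a fixed order.
\end{definition}

Best-first search is greedy routing with backtracking. If a message has to travel physically between queried vertices, it needs at most $T^2$ hops, so the notion of polylogarithmic search is the same.

\section{Main Results}

\subsection{The Optimal Search Time}

Two quantities control the search. The \emph{access scale} of the target is
\[
\xi_t=\min\{R\ge1:\ |\cC_R(t)|\ge\sqrt n\},
\]
with $\xi_t=\infty$ if there is no such $R$. The \emph{crossing time} of the kernel is
\[
\tau=\max_{1\le R\le\Delta}\frac{R}{V(R)},\qquad\text{where}\quad V(R)=\sum_{|x|\le R}|x|f(x).
\]

\begin{theorem}[Optimal search time]\label{thm:main}
Let $(f_n)$ be admissible and put $\Phi=\xi_t^{\,d}+\tau$. For every $\eta>0$ there is $C$ such that the following hold for all large $n$.
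\begin{itemize}
\item[(i)] Every decentralized algorithm satisfies $\PP(T<\Phi/\log^Cn)\le\eta$.
\item[(ii)] Best-first search satisfies $\PP(s\lr t,\ T>\Phi\log^Cn)\le\eta$.
\end{itemize}
\end{theorem}

The term $\tau$ is a speed limit: at distance $R$ from the target, one query gains $O(V(R))$ on average. The term $\xi_t^{\,d}$ is the cost of finding the way in. Below scale $\xi_t$, the target sits in a small cluster. Every entrance to this cluster is a long edge, whose other end is hidden among at least order $\xi_t^{\,d}$ vertices.

The main work is the upper bound. Best-first search sees a biased part of the graph and runs into dead ends, and its edges may be spread over unboundedly many scales. We find one scale at which a thinned copy of the graph contains a well-connected backbone. We then show that the search cannot make many queries near the backbone without entering it closer to the target.

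\subsection{Locality of the Access Scale}

The random term in Theorem~\ref{thm:main} is local in the following sense.

\begin{theorem}[The access scale is local]\label{thm:local}
Let $(f_n)$ be admissible and $\varepsilon>0$. Then
\[
\lim_{L\to\infty}\ \limsup_{n\to\infty}\ \max_{\log n\le R\le n^{1-\varepsilon}}\PP\big(|\cC_R(t)|\ge L,\ \xi_t>R\big)=0 .
\]
If $\PP(\xi_t\le R_n)$ is bounded away from zero for some $R_n$ in this range, then with high probability $G_n$ has exactly one component with at least $\sqrt n$ vertices.
\end{theorem}

Thus, up to a small error, one can decide whether $\xi_t\le R$ by exploring a bounded number of vertices from $t$ along edges of length at most $R$.

\section{Applications}

\subsection{Which Networks Are Navigable}

Suppose that $\liminf\PP(s\lr t)>0$. Call the sequence \emph{navigable} if for every $\eta>0$ there are a constant $C$ and an algorithm with $\limsup\PP(T>\log^Cn\mid s\lr t)\le\eta$.

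\begin{corollary}[Characterization of navigability]\label{cor:nav}
Let $(f_n)$ be admissible, with $\sup_nf_n(1)<1$ and $\liminf\PP(s\lr t)>0$. The sequence is navigable if and only if both of the following hold.
\begin{itemize}
\item[(N1)] $\displaystyle\lim_{C\to\infty}\limsup_{n\to\infty}\sum_{|x|>\log^Cn}f_n(x)=0$.
\item[(N2)] For some $C$ and all large $n$, $V(R)\ge R/\log^Cn$ for every $1\le R\le\Delta$.
\end{itemize}
\end{corollary}

For example, take $f(r)=\min\{p,\beta r^{-d}\log^{-1-\gamma}(2r)\}$ with $p<1$ and $\gamma>0$. It satisfies both conditions, so it is navigable whenever it has a giant component.

\subsection{The Percolated Kleinberg Model at $\ell=d$}\label{sec:kle}

We use Kleinberg's model in its independent-edge form. Fix a lattice range $k\ge1$, a mean shortcut degree $\lambda>0$ and a retention probability $p\in(0,1]$. Set
\[
f_n(r)=\begin{cases}p,&r\le k,\\ p\min\{1,\lambda r^{-\ell}/Z_n\},&r>k,\end{cases}
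\qquad Z_n=\sum_{x\in\T,\ |x|>k}|x|^{-\ell}.
\]
This is admissible for every fixed $\ell\ge0$, and for $\ell_n\to d$, except possibly for one value of $p$ when $\ell=2d$.

At $\ell=d$, mark a shortcut of length $r$ by $\log r/\log n$. The local limit is then the following version of the patch process of \cite{AIS}.
\begin{enumerate}
\item Start from the $k$-lattice on $\Z^d$, percolated with parameter $p$.
\item Give each vertex $\mathrm{Poi}(p\lambda)$ shortcuts, with independent uniform marks in $[0,1]$.
\item Attach an independent copy of the whole construction to each shortcut.
\end{enumerate}
Let $\vartheta(u)$ be the probability that the root is joined to infinity by lattice edges and shortcuts with marks at most $u$. Let $\Gamma$ be the size of the root's cluster in the percolated lattice, and put $\chi=\E\Gamma\in[1,\infty]$. By the theory of Galton--Watson processes, $\vartheta$ is continuous on $[0,1]$, and $\vartheta(u)$ is the largest solution of
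\begin{equation}\label{eq:fixed}
1-\vartheta=\E\big[e^{-p\lambda u\vartheta\Gamma};\ \Gamma<\infty\big].
\end{equation}
For $u>0$ it is positive exactly when $p\lambda u\chi>1$. When $p\lambda\chi>1$, let $U$ have distribution function $\vartheta(u)/\vartheta(1)$ on $[0,1]$. This is the law of the smallest mark that lets the root reach infinity, given that it can.

\begin{theorem}[Limit law at Kleinberg's exponent]\label{thm:critical}
Let $\ell=d$ and $p\lambda\chi>1$. The largest component has $(\vartheta(1)+o_{\PP}(1))n^d$ vertices. Conditionally on $s\lr t$, the time of best-first search satisfies
\[
\frac{\log T}{\log n^d}\ \Longrightarrow\ U .
\]
Every algorithm satisfies $\limsup\PP(T\le n^{du}\mid s\lr t)\le\vartheta(u)/\vartheta(1)$ for $0<u<1$.
\end{theorem}

If $p<1$, then \eqref{eq:fixed} gives $\vartheta(u)<\vartheta(1)$ for every $u<1$. So for each $\varepsilon>0$, a positive fraction of reachable targets require $n^{d(1-\varepsilon)}$ queries. If the lattice is subcritical, then $U\ge1/(p\lambda\chi)>0$, and almost every reachable target requires polynomial time.

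\subsection{The Other Exponents}

In parts (a) and (b) below, the optimal time is meant on the event $s\lr t$ and up to polylogarithmic factors, as in Theorem~\ref{thm:main}.

\begin{theorem}[Phase diagram and the best exponent]\label{thm:other}
Consider the model of Section~\ref{sec:kle}.
\begin{itemize}
\item[(a)] For fixed $\ell>d$ with an admissible kernel, the optimal time is $n^{\min\{\ell-d,1\}}$.
\item[(b)] For fixed $0\le\ell<d$, it is $n^{(d-\ell)/(d+1-\ell)}$ if $\xi_t\le k$, and $n^d$ otherwise.
\item[(c)] Let $\ell=d+\kappa/\sqrt{\log n}$ with $\kappa>0$, and let $p\lambda\chi>1$. Conditionally on $s\lr t$, best-first search satisfies
\[
\frac{\log T}{\sqrt{\log n}}\ \Longrightarrow\ \max\Big\{\kappa,\ \frac d\kappa\log\frac1{1-U}\Big\}.
\]
\item[(d)] Let $p<1$, and let $\ell_n\ge0$ be any sequence with $\liminf\PP(s\lr t)>0$. For every $c<1$ and every algorithm, $\liminf\PP(T\ge e^{c\sqrt{\log n}}\mid s\lr t)>0$.
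\end{itemize}
\end{theorem}

In particular, for $p<1$ the polynomial exponent of the search time is discontinuous at $\ell=d$. It tends to zero as $\ell\downarrow d$, but equals $dU$ at $\ell=d$.

\section{Other Related Work}

With the lattice intact, greedy routing is well understood. The bound $\log^2n$ is tight \cite{MN}, even for general shortcut laws \cite{DW}. The greedy exponents for $\ell\ne d$ were derived in \cite{CCSb,CD}, and they agree with the case $p=1$ of Theorem~\ref{thm:other}. Achlioptas and Siminelakis \cite{AS} give general sufficient conditions for navigability in the presence of a substrate such as the lattice. Laws of the form $r^{-d}\log^{-1-\gamma}r$ appear in \cite{CFL}. Greedy routing with backtracking is analyzed in \cite{BKLMM} for scale-free spatial graphs, where hubs do the routing.

The closest earlier work on failures is by Angel, Benjamini, Ofek and Wieder \cite{ABOW}. They show that local routing is efficient throughout the supercritical phase of the grid, but not of the hypercube. Our lower bound $\xi_t^{\,d}$ is a form of their cut lemma, and our lower bound $\tau$ is a drift argument in the style of \cite{Kle}. We know of no earlier formula for the optimal time for general kernels, or for the percolated Kleinberg model.

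\subsection*{Locality of the Giant}
Van der Hofstad \cite{vdH} gives a general criterion for the giant to be local. Sandberg \cite{San} studies the giant for the kernel $1/(r\log n)$ on the cycle, and Penrose \cite{Pen} treats spread-out kernels living at a single scale. Continuity of $\theta$ in the kernel is proved in \cite{Bau,MK,Mon}, in settings where no mean degree escapes to infinite length. We use \cite{Bau,Mon} for that case. In Kleinberg's model the mean degree does escape, over many scales at once. To handle this we iterate a two-cluster inequality that goes back to Aizenman, Kesten and Newman \cite{AKN} and Hutchcroft \cite{Hut}. We also use sprinkling as in \cite{AKS}, and detours around bad blocks as in \cite{AP}.

\section{Preliminaries}

The positive constants $c,C$ may change from line to line and never depend on $n$. We write $X\preceq Y$ if $X\le Y\log^Cn$ for some $C$, and abbreviate ``with high probability'' to whp. Let $\Lambda(x,r)$ be the $\ell^\infty$ box of radius $r$ around $x$, and let $G[A]$ be the subgraph induced on $A$. Put $f^{\le R}(r)=f(r)\mathbf 1_{r\le R}$ and $f(x,A)=\sum_{y\in A}f(x-y)$.

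For $1\le r\le\Delta$ we have $|B(x,r)|\asymp r^d$. Monotonicity of $f$ therefore gives
\begin{equation}\label{eq:mono}
r^df(r)\le C,\qquad V(r)\ge cr^{d+1}f(r).
\end{equation}

We couple all kernels through independent uniform \emph{labels} on pairs: a pair is an edge when its label is at most the value of the kernel. Exploring up to $L$ vertices shows that the events $\{|\cC(0)|\ge L\}$ for two kernels $f,f'$ differ with probability at most
\begin{equation}\label{eq:couple}
L\|f-f'\|,\qquad\text{where }\|f-f'\|=\sum_x|f(x)-f'(x)|.
\end{equation}
If $f$ has range at most $R$ and $3LR<n$, this event has the same probability on $\T$ and on $\Z^d$.

We use five known results. The first three concern summable kernels on $\Z^d$.
\begin{itemize}
\item[(F1)] If $0<p'<p<1$ and $p'f$ percolates, then $pf^{\le R}$ percolates for some finite $R$ \cite[Theorem A]{Mon}.
\item[(F2)] Let $g$ have finite range and $g(1)<1$, and suppose $pg$ percolates for some $p<1$. For each $\eta>0$, with probability tending to one as $b\to\infty$, the largest cluster inside $\Lambda(0,b)$ has at least $(\theta(g)-\eta)|\Lambda(0,b)|$ vertices \cite[Theorem 1.8]{Bau}.
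\item[(F3)] There is almost surely at most one infinite cluster \cite{AKN}.
\item[(F4)] Give $\Z^d$ the $\ell^\infty$ adjacency, and let $W$ be finite and connected. The points adjacent to $W$ that can be joined to infinity outside $W$ form a connected set \cite[Lemma 2]{Tim}.
\item[(F5)] Let $X$ be a function of independent Bernoulli variables with means $q_e$, and suppose changing one variable changes $X$ by at most $a$. Then $\PP(X\le\E X-z)\le\exp(-z^2/(2a^2\sum_e q_e+az))$. This is Freedman's inequality \cite{Fre} for the Doob martingale.
\end{itemize}
The sources state (F1) and (F2) for edge probabilities $1-e^{-\beta J}$ with $\beta>\beta_c$. The forms above follow from $1-(1-q)^\beta\ge\beta q$ for $\beta\le1$.

\section{The Optimal Search Time: Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}

\subsection{Main Lemmas}

The proof rests on three lemmas. The first contains both lower bounds.

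\begin{lemma}[Lower bounds]\label{lem:lower}
Assume (A1) and let $1\le L\preceq1$. With probability $1-o(1)$, uniformly over algorithms, $T\ge\tau/\log^2n$, and $T\ge R^d/(L\log^2n)$ for every $1\le R\le\Delta$ such that $|\cC_R(t)|<L$.
\end{lemma}

The second finds a scale at which the graph can be renormalized.

\begin{lemma}[Local giants]\label{lem:giants}
Let $f_n$ be kernels of finite range on $\Z^d$ with $\|f_n\|\le D$, converging pointwise to a kernel that is not exceptional. Suppose that
\[
\alpha=\lim_{L\to\infty}\lim_{n\to\infty}\PP_{f_n}(|\cC(0)|\ge L)
\]
exists and is positive. Fix $\pi_0>0$. Along a subsequence, the following hold.
\begin{itemize}
\item[(a)] $\liminf\theta(f_n)\ge\alpha$.
\item[(b)] There are constants $c,K>0$ and, for each large $n$, integers $h\ge1$ and $b\ge2$ with
\[
h\le b\le Kh,\qquad h^df_n(h)\ge c/\log^2(2h),
\]
and a kernel $g\le(1-c)f_n$ of range at most $b$, with the following property. Let $\omega$ be the graph with kernel $g$. One can select a cluster $\cK_x$ of $\omega[\Lambda(x,b)]$, by a translation-covariant rule that uses only the edges of $\omega[\Lambda(x,b)]$ and their labels, so that whenever $y\in\Lambda(x,b)$,
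\[
\PP\big(|\cK_x|\ge cb^d\text{ and }\cK_x\lr\cK_y\text{ in }\omega[\Lambda(x,2b)]\big)\ge1-\min\{\pi_0,e^{-ch}\}.
\]
\end{itemize}
\end{lemma}

The third uses this scale to analyze the search.

\begin{lemma}[Best-first search]\label{lem:upper}
Let $(f_n)$ be admissible and let $\log n\le R_n\le n/\log^3n$. Suppose that $\lim_L\liminf_n\PP(|\cC_{R_n}(t)|\ge L)>0$. Every subsequence has a further subsequence along which, for some $L_n\preceq1$, the following hold whp.
\begin{itemize}
\item[(a)] For every $R\ge R_n$, exactly one component of $G_{\le R}$ has at least $L_n$ vertices, and it has at least $n^d/L_n$ vertices.
\item[(b)] If $\xi_t<\infty$, best-first search makes $\preceq\max\{\xi_t,R_n\}^d+\tau$ queries.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that every subsequence has a further subsequence along which (i) and (ii) hold with some $C$. Both events in the theorem imply $s\lr t$. Since $\PP(s\lr t,\ \xi_t=\infty)\le\sqrt n/n^d$, we may assume $\xi_t\le\Delta$.

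Let $R_n$ be the least integer $R\ge\log n$ such that $\PP(|\cC_R(t)|\ge\log n)\ge\eta/2$. If there is none, then $\PP(s\lr t)\le\eta/2+o(1)$ and we are done.

Otherwise, either $R_n=\lceil\log n\rceil$, or $|\cC_{R_n-1}(t)|<\log n$ with probability at least $1-\eta/2$. Use Lemma~\ref{lem:lower} in the second case, and $T\ge1$ for $s\ne t$ in the first. Outside an event of probability $\eta/2+o(1)$, we obtain
\begin{equation}\label{eq:three}
R_n\preceq\xi_t,\qquad R_n^d\preceq T,\qquad \tau\preceq T .
\end{equation}

Suppose $R_n>n/\log^3n$ along a subsequence. Then $\xi_t^{\,d}\le\Delta^d\preceq R_n^d$, which gives (i). On $s\lr t$, best-first search takes at most $n^d\preceq\xi_t^{\,d}$ queries, which gives (ii).

If instead $R_n\le n/\log^3n$, Lemma~\ref{lem:upper} applies. Part (b) of that lemma and \eqref{eq:three} give (ii). For (i), it remains to show $\xi_t^{\,d}\preceq T$ when $\xi_t>R_n$. In that case $|\cC_{\xi_t-1}(t)|<\sqrt n$, so this cluster has fewer than $L_n$ vertices by part (a). Lemma~\ref{lem:lower} with $L=L_n$ finishes the proof.
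\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose the first claim fails. Then there are $\eta>0$, a subsequence, and radii $R_n$ in the given range such that, for every fixed $L$ and all large $n$,
\[
\PP(|\cC_{R_n}(t)|\ge L)\ge\PP(\xi_t\le R_n)+\eta .
\]
Pass to a further subsequence on which $f_n$ and these probabilities converge. The kernels $f_n^{\le R_n}$ then satisfy the hypotheses of Lemma~\ref{lem:giants}, with $\alpha\ge\lim\PP(\xi_t\le R_n)+\eta$. Since $3L_nR_n<n$, Lemmas~\ref{lem:upper}(a) and~\ref{lem:giants}(a) give, along a further subsequence,
\[
\PP(\xi_t\le R_n)\ge\PP(|\cC_{R_n}(t)|\ge L_n)-o(1)\ge\theta(f_n^{\le R_n})-o(1)\ge\alpha-o(1).
\]
This is a contradiction. The second claim is Lemma~\ref{lem:upper}(a) with $R=\Delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}}

Condition on $s$, $t$ and $G_{\le R}$, and suppose that $|\cC_R(t)|<L$ and $s\notin\cC_R(t)$. The search can enter $\cC_R(t)$ only through an edge longer than $R$. Until it does, each new query examines fewer than $L$ such pairs, none of them examined before. By \eqref{eq:mono},
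\[
\PP(|\cC_R(t)|<L,\ T\le m)\le Ln^{-d}+CmLR^{-d}.
\]
Take $m=(2R)^d/(L\log^2n)$ and sum over the powers of two $R\le\Delta$. Since $\cC_R(t)$ increases with $R$, this proves the second claim.

For the first claim, let $\Psi$ be the minimum of $R$ and the distance from $t$ to the discovered set. Suppose $x$ is queried. Every $y$ with $|y-t|<\Psi$ is undiscovered, so the pair $xy$ has not been examined. An edge $xy$ lowers $\Psi$ by at most $\min\{|x-y|,R\}$. By \eqref{eq:mono}, the expected decrease of $\Psi$ is at most
\[
V(R)+Rf(R)|B(t,R)|\le CV(R).
\]
Unless $|s-t|<R$, the value $\Psi$ starts at $R$ and has to reach $0$. Hence
\[
\PP(T\le m)\le C(R/n)^d+CmV(R)/R .
\]
Take $R$ to be the minimum of $\lceil n/\log n\rceil$ and a maximizer in the definition of $\tau$. Then $R/V(R)\ge\tau/(d\log n)$, and $m=\tau/\log^2n$ gives the claim. \qed

\section{Local Giants for General Kernels: Proof of Lemma~\ref{lem:giants}}

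Put
\[
r_l=d2^l,\qquad m_l=2^{ld}f_n(r_l),\qquad \bar m_j=\sum_{l>j}m_l .
\]
By monotonicity, $\sum_lm_l\le C$ and $\sum_{|x|>r_{j+1}}f_n(x)\le C\bar m_j$. So $\varepsilon_0=\lim_j\limsup_n\bar m_j$ measures the mean degree that escapes to infinite length. We distinguish two cases.

\subsection{No Escape: $\varepsilon_0=0$}

Let $f_\infty$ be the pointwise limit. Here $\|f_n-f_\infty\|\to0$, so $\alpha=\theta(f_\infty)$ by \eqref{eq:couple}. Let $g=(1-\varepsilon)f_\infty^{\le R}$. Since $f_\infty$ is not exceptional, (F1) shows that $g$ satisfies the hypotheses of (F2) when $\varepsilon$ is small and $R$ is large. Also $g\le(1-\varepsilon/2)f_n$ for large $n$.

Fix one such $g_0$. By (F3), if the origin lies in an infinite $f_\infty$-cluster, it is joined by a finite path to an infinite $g_0$-cluster. This path is present for $g$ once $\varepsilon$ is small and $R$ is large. Hence $\theta(g)\to\alpha$ as $\varepsilon\to0$ and $R\to\infty$, which proves (a).

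For (b), fix $g$, take $h=1$, and let $\cK_x$ be the largest cluster of $\omega[\Lambda(x,b)]$. Write $\theta=\theta(g)$ and $\eta=2^{-d-3}\theta$. Choose $L$ with $\PP_g(|\cC(0)|\ge L)<\theta+\eta$. By (F2) and the ergodic theorem, the following hold with probability tending to one as $b\to\infty$, uniformly in $y\in\Lambda(x,b)$:
\begin{itemize}
\item $\cK_x$ and $\cK_y$ each have at least $(\theta-\eta)|\Lambda(x,b)|\ge L$ vertices;
\item some cluster $\cK$ of $\omega[\Lambda(x,2b)]$ has at least $(\theta-\eta)|\Lambda(x,2b)|$ vertices;
\item at most $(\theta+\eta)|\Lambda(x,2b)|$ vertices of $\Lambda(x,2b)$ lie in $\omega$-clusters of size at least $L$.
\end{itemize}
Since $2\eta|\Lambda(x,2b)|<(\theta-\eta)|\Lambda(x,b)|$, both $\cK_x$ and $\cK_y$ meet $\cK$. A large constant $b$ therefore gives (b).

\subsection{Escape to Infinity: $\varepsilon_0>0$}

We use the following inequality, which is proved in Appendix~\ref{app:ghost}.

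\begin{lemma}[Two large clusters]\label{lem:ghost}
Let pairs in a finite set $\Lambda$ be joined independently with probabilities $q_{xy}$, where $\sum_yq_{xy}\le D$ for all $x$. Then
\[
\sum_{x,y\in\Lambda}q_{xy}\,\PP(x,y\text{ lie in distinct clusters, both of size at least }L)\le20|\Lambda|\sqrt{D/L}.
\]
\end{lemma}

It implies that clusters of intermediate size are rare when there are enough long edges.

\begin{lemma}[Growth]\label{lem:growth}
Let $q$ be a kernel with $\|q\|\le D$, and let $\Lambda$ be a cube whose side is divisible by $2^J$. Let $j\le J$ and $\mu=\sum_{l=j}^J2^{ld}q(r_l)>0$. Let $Y$ be the set of vertices whose cluster inside $\Lambda$ has size in $[L,L')$. Then
\[
\E\big[(|Y|/|\Lambda|)^2\big]\le L'2^{-jd}+\frac{C}{\mu\sqrt L}.
\]
\end{lemma}

\begin{proof}
Partition $\Lambda$ into nested cubes of side $2^l$, called $l$-cubes. Put $v_l=q(r_l)-q(r_{l+1})$ for $j\le l<J$, and $v_J=q(r_J)$. An $l$-cube has diameter less than $r_l$, so for $x\ne y$,
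\[
q(x-y)\ge\sum_{l=j}^Jv_l\,\mathbf 1\{x,y\text{ lie in the same $l$-cube}\}.
\]
Summation by parts gives $\mu':=\sum_lv_l2^{ld}\ge\mu/2$.

By Cauchy--Schwarz, at least $2^{ld}|Y|^2/|\Lambda|$ ordered pairs of points of $Y$ lie in the same $l$-cube. At most $L'|\Lambda|$ of these pairs lie in the same cluster. So the total $q$-weight of the pairs in distinct clusters of size at least $L$ is at least
\[
\mu'|\Lambda|\big((|Y|/|\Lambda|)^2-L'2^{-jd}\big).
\]
Take expectations and apply Lemma~\ref{lem:ghost}.
\end{proof}

\subsubsection*{Choice of scale}
Pass to a subsequence with indices $j_0=j_0(n)\to\infty$ such that $\bar m_{j_0}\ge\varepsilon_0/2$. Let $J$ be the least $j\ge j_0$ with $\bar m_j\le1/j$. It exists because $f_n$ has finite range, and $J>j_0$ for large $n$. Then
\begin{equation}\label{eq:tails}
\sum_{l=j_0}^Jm_l\ge\frac{\varepsilon_0}4,\qquad
\sum_{l=j}^Jm_l>\frac1{j-1}-\frac1J>\frac1{j^2}\quad(j_0<j\le J).
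\end{equation}
Set $h=r_J$. Then $h\to\infty$, and the case $j=J$ gives $h^df_n(h)\ge c/\log^2(2h)$.

\subsubsection*{Growing the clusters}
Fix $0<\eta<\alpha/20$. Choose $L$ large in terms of $\eta$ and $\varepsilon_0$. Then choose $\varepsilon\le1/4$ with $2\varepsilon DL\le\eta/2$, and put
\[
q=(1-2\varepsilon)f_n^{\le2h},\qquad g=(1-\varepsilon)f_n^{\le2h}.
\]
Let $\omega_1\subseteq\omega$ be the corresponding graphs. Since $\|f_n-q\|\le2\varepsilon D+C/J$, the bound \eqref{eq:couple} gives $\PP_q(|\cC(0)|\ge L)\ge\alpha-\eta$ for large $n$.

Let $\Lambda$ be a cube of side $K_1h$, where the integer $K_1$ is large in terms of $L$ and $\eta$. For $x$ farther than $2hL$ from the boundary, restricting to $\Lambda$ does not affect the event $|\cC(x)|\ge L$. So the expected fraction of vertices whose cluster in $\omega_1[\Lambda]$ has size at least $L$ is at least $\alpha-2\eta$.

Apply Lemma~\ref{lem:growth} to the size range $[L,2^{j_0})$ with index $j_0$, and to $[2^{j-1},2^j)$ with index $j$ for each $j_0<j\le J$. By \eqref{eq:tails}, the expected fraction of vertices with cluster size in $[L,2^J)$ is at most
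\[
\Big(2^{-j_0}+\frac{C}{\varepsilon_0\sqrt L}\Big)^{1/2}+\sum_{j>j_0}\big(2^{-j}+Cj^22^{-j/2}\big)^{1/2}\le2\eta .
\]
Call a cluster \emph{large} if it has at least $h^{1/4}$ vertices, and note that $h^{1/4}\le2^J$. We have $\Lambda\subseteq\Lambda(x,K_1h)$ for each $x\in\Lambda$. By translation invariance, for every $x$,
\begin{equation}\label{eq:grown}
\PP\big(\text{the cluster of $x$ in }\omega_1[\Lambda(x,K_1h)]\text{ is large}\big)\ge\alpha-4\eta .
\end{equation}

\subsubsection*{Gluing the clusters}
Put $b=(K_1+1)h$ and $u=\eta|B(0,h/4)|$, so that $u\asymp h^d$. For each vertex $z$ define
\begin{align*}
X_z&=\{x\in B(z,h/2):\text{the cluster of $x$ in }\omega_1[\Lambda(z,b)]\text{ is large}\},\\
X'_z&=\{x\in B(z,h/4):\text{the cluster of $x$ in }\omega_1[\Lambda(z,b-1)]\text{ is large}\}.
\end{align*}
Let $\cK_z$ be the cluster of $\omega[\Lambda(z,b)]$ containing the most points of $X_z$, with ties broken lexicographically.

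By \eqref{eq:grown}, $\E|X'_z|\ge16u$. Changing one edge changes $|X'_z|$ by at most $2h^{1/4}$, and the relevant edge probabilities sum to $O(h^d)$. By (F5), $|X'_z|\ge3u$ with probability at least $1-e^{-ch}$.

Now condition on $\omega_1$. There are at most $Ch^{d-1/4}$ large clusters in $\omega_1[\Lambda(z,b)]$. Split them into two groups, each containing at least $u$ points of $X_z$. Any two points of $X_z$ are at distance at most $h$. So the probability that no edge of $\omega$ joins the two groups is at most
\[
\exp(-\varepsilon f_n(h)u^2)\le\exp(-ch^d/\log^2h).
\]
By a union bound, with probability at least $1-e^{-ch}$ every such split is crossed by an edge of $\omega$.

On these two events, some cluster of $\omega[\Lambda(z,b)]$ contains at least $u$ points of $X_z$. Otherwise a union of clusters would contain between $u$ and $2u$ of the at least $3u$ points, giving an uncrossed split. For the same reason, we then have
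\begin{equation}\label{eq:most}
|X_z\setminus\cK_z|<u,\qquad|\cK_z|\ge2u .
\end{equation}
If $z'$ is a lattice neighbor of $z$, then $X'_z\subseteq X_z\cap X_{z'}$. So $\cK_z$ and $\cK_{z'}$ share a vertex when the two events hold at both $z$ and $z'$. A union bound along a lattice path from $x$ to $y$ inside $\Lambda(x,b)$ proves (b), because $h\to\infty$.

Finally, the events in (b) for neighboring points of $b\Z^d$ are finitely dependent, and their probabilities tend to one. By the Peierls argument, $\cK_0$ lies in an infinite cluster whp. Then \eqref{eq:grown} and \eqref{eq:most} give $\theta(f_n)\ge\alpha-5\eta-o(1)$. The subsequence does not depend on $\eta$, so (a) follows. \qed

\section{Analysis of Best-First Search: Proof of Lemma~\ref{lem:upper}}

Pass to a subsequence along which Lemma~\ref{lem:giants}(b) holds for the kernels $f_n^{\le R_n}$, with $\pi_0$ small in terms of $d$. This is possible because $R_n\to\infty$, so their pointwise limits are limits of $f_n$. We have $h\le R_n$. Realize $\omega\subseteq G_{\le R_n}$ on the torus, fix $s$ and $t$, and put
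\[
H=\lceil b\log^2n\rceil=o(n).
\]

\subsection{The Backbone}

Cut each coordinate circle into intervals with lengths between $b/3$ and $b$. The products of these intervals are \emph{cells}, and the first corner of a cell is its \emph{site}. Two sites are adjacent if their cells touch, possibly diagonally.

A site $z$ is \emph{good} if $|\cK_z|\ge cb^d$ and $\cK_z\lr\cK_{z'}$ in $\omega[\Lambda(z,2b)]$ for all adjacent sites $z'$. Otherwise it is \emph{bad}. Any $j$ sites include $c'j$ whose boxes $\Lambda(z,2b)$ are disjoint. At most $e^{C'j}$ connected sets of $j$ sites contain a given site. Here $c'$ and $C'$ depend only on $d$, so for small $\pi_0$,
\begin{equation}\label{eq:peierls}
\PP(\text{a given site lies in a connected set of $j$ bad sites})\le e^{-chj}.
\end{equation}

A \emph{defect} is a connected component of bad sites. By \eqref{eq:peierls}, whp every defect has at most $C\log n/h$ sites. We work on this event. Then all defects have diameter $o(H)$, and there are none if $h\ge\log^2n$.

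The \emph{hull} of a defect $W$ consists of $W$ and the sites it encloses. Its \emph{rim} is the set of sites outside the hull and adjacent to $W$. A \emph{core} site is one that lies in no hull. The \emph{backbone} $\cB$ is the union of the sets $\cK_z$ over core sites $z$.

\begin{lemma}[Detours]\label{lem:detour}
There is a constant $C_d$, depending only on $d$, with these properties.
\begin{itemize}
\item[(a)] The hull and rim of a defect $W$ together have diameter at most $C_db|W|$. Every site that is not core lies in a hull whose rim consists of core sites.
\item[(b)] Let $\gamma$ be a lattice path between core sites $z$ and $z'$. Then $\cK_z$ and $\cK_{z'}$ are joined in $\omega$ inside $\bigcup_{y\in\gamma}B(y,C_db(1+|W_y|))$. Here $W_y$ is the defect containing the site of the cell of $y$, and is empty if that site is good.
\end{itemize}
\end{lemma}

\begin{proof}
A hull lies in the bounding box of its defect, which gives the diameter bound. Rim sites are good, and each rim is connected by (F4).

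Suppose a rim site of $W$ lies in the hull of another defect $W'$. This site and $W$ form a connected set avoiding $W'$, so $W'$ encloses both. The hull of $W'$ then strictly contains that of $W$. Hence the largest hull containing a given site has a rim of core sites, proving (a).

For (b), follow the sites of the cells visited by $\gamma$. For each defect that this path meets, replace the part between its first entrance to the hull and its last exit by a path in the rim. This creates no new bad sites, so we end with a path of good sites. The clusters $\cK$ of consecutive good sites are joined within distance $2db$ of those sites.
\end{proof}

By part (a), every ball of radius $H/10$ contains the box $\Lambda(z,b)$ of some core site $z$. Fix such a site $z_t$ in $B(t,H/10)$. For $\rho\ge H$, let $S_\rho$ be the component of $\omega[B(t,\rho)]$ containing $\cK_{z_t}$. Apply part (b) to a shortest lattice path from $z$ to $t$, followed by one from $t$ to $z_t$. This gives
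\begin{equation}\label{eq:core}
\cK_z\subseteq S_\rho\qquad\text{for every core site $z$ and every }\rho\ge|z-t|+H .
\end{equation}
In particular, $\cB$ lies in one component of $\omega$, and $|\cB|\ge c(n/H)^db^d\ge cn^d/\log^{2d}n$.

\subsection{Regular Vertices}

Let $M$ be a large integer depending only on $d$, and let $A$ be a large constant chosen below. Put
\[
\nu=\lceil A\log\log n/h\rceil,\qquad w=M\nu b=o(H).
\]
Call a vertex $x$ \emph{irregular} if there is a connected set $W\subseteq B(x,H)$ of bad sites with $|W|\ge\nu$ and $\dist(x,W)\le Mb|W|$. Otherwise $x$ is \emph{regular}. By \eqref{eq:peierls},
\begin{equation}\label{eq:irr}
\PP(x\text{ is irregular})\le\sum_{j\ge\nu}Cj^de^{-chj}\le C(\log n)^{-cA}.
\end{equation}
If $x$ is regular, every defect $W$ satisfies
\begin{equation}\label{eq:reg}
b|W|\le\max\{w,\dist(x,W)\}/M .
\end{equation}
For defects inside $B(x,H)$ this is the definition. For the others it holds because $b|W|=o(H)$.

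The search cannot spend most of its time among irregular vertices.

\begin{lemma}[Irregular components are small]\label{lem:shatter}
If $A$ is large, then whp every connected vertex set of $G$ containing $j$ regular vertices has size $\preceq j+1$.
\end{lemma}

\begin{proof}
If $h\ge\log^2n$, all vertices are regular. Otherwise $H\le C\log^4n$. Partition $\T$ into boxes with sides between $H$ and $2H$. Call a box \emph{spoiled} if it contains an irregular vertex. By \eqref{eq:irr}, this has probability at most $\pi=CH^d(\log n)^{-cA}$. The event depends only on $\omega$ and its labels within distance $2H$ of the box. So $i$ given boxes are all spoiled with probability at most $\pi^{ci}$.

Link two boxes if they touch or are joined by an edge of $G$. Links between boxes that do not touch use edges longer than $b$. They are therefore independent of each other and of the spoiled boxes. The link probabilities at one box sum to at most $3^d+D(2H)^d$.

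There are at most $4^i$ rooted plane trees on $i$ vertices. Hence the expected number of trees of $i$ linked spoiled boxes is at most
\[
n^d\big(4(3^d+D(2H)^d)\pi^c\big)^i\le n^de^{-i},
\]
provided $A$ is large. Taking $i=\lceil2d\log n\rceil$ shows that whp all components of irregular vertices have size $\preceq1$. Also whp all degrees in $G$ are at most $\log n$, by the Chernoff bound. Deleting $j$ vertices from a connected set then leaves at most $1+j\log n$ components, which proves the lemma.
\end{proof}

Next we show that a regular vertex is a few steps from the backbone, and that these steps can be taken toward the target. Put $a=\lfloor h/3\rfloor$, so that $h-2a\ge h/3$ and $|B(0,a)|\ge ch^d$. Fix a small constant $c_1$ and a large constant $C_1$. A \emph{ladder from $x$ to a set $S$ inside $\Omega$} is a sequence $y_0,\dots,y_j$ with $j\le C_1\nu$ such that all balls $B(y_i,a)$ lie in $\Omega$, and
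\[
|B(y_0,a)\cap S|\ge c_1h^d,\qquad|y_{i+1}-y_i|\le h-2a,\qquad|x-y_j|\le h-a .
\]

\begin{lemma}[Ladders]\label{lem:ladder}
Every regular vertex $x$ has a ladder to $\cB$ inside $B(x,H)$. If in addition $\rho\ge2H$ and $\rho<|x-t|\le\rho+h-2a$, then $x$ has a ladder to $S_\rho$ inside $B(t,\rho)$.
\end{lemma}

\begin{proof}
Let $u\in B(x,w)$. If the site of the cell of $u$ lies in the hull of a defect $W$, then $\dist(x,W)\le w+db+C_db|W|$. For large $M$, \eqref{eq:reg} gives $b|W|\le2w/M$. By Lemma~\ref{lem:detour}(a), there is in every case a core site $z$ with $|z-u|\le w/10$.

Since $|\cK_z|\ge cb^d$, averaging over $y_0\in\Lambda(z,2b)$ gives a point with $|B(y_0,a)\cap\cK_z|\ge c_1h^d$. It satisfies $|y_0-u|\le w/5$. For the first claim, take $u=x$ and walk from $y_0$ to $x$ in steps of length at most $h-2a$. This takes $O(w/h)=O(\nu)$ steps.

For the second claim, fix a shortest lattice path from $x$ to $t$, and let $u$ be its point at distance $w$ from $x$. Let $\gamma$ go from $z$ to $u$ by a shortest path, then along the fixed path to $t$, and then by a shortest path to $z_t$. Every point $y$ on the first two parts satisfies
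\[
|y-x|\ge\tfrac9{10}w,\qquad|y-t|\le|x-t|-\tfrac34|y-x| .
\]
For these points, \eqref{eq:reg} gives $C_db(1+|W_y|)\le|y-x|/10$ when $M$ is large. On the last part, the balls in Lemma~\ref{lem:detour}(b) lie in $B(t,H)$. That lemma therefore gives
\[
\cK_z\subseteq S_{|x-t|-w/2}\subseteq S_\rho .
\]
Now walk from $y_0$ to $u$, and then back along the fixed path to its point at distance $h-a$ from $x$. This takes $O(\nu)$ steps of length at most $h-2a$. All the points visited are within distance $|x-t|-(h-a)\le\rho-a$ of $t$, so their balls of radius $a$ lie in $B(t,\rho)$.
\end{proof}

\subsection{Searching Near a Fixed Set}

Condition on $\omega$ and the labels of its edges. The edges of $G$ remain independent. Since $g\le(1-c)f$, each pair $xy$ is an edge with conditional probability at least $cf(x-y)$. For a search in progress, write $F$ for the discovered set and $Q$ for the queried set.

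\begin{lemma}[Exploration]\label{lem:explore}
Fix $R\ge h$, sets $S\subseteq\Omega\subseteq\Omega'$, and a search that runs in $G_{\le R}[\Omega']$. All of these may depend on the conditioning. With conditional probability at least $1-n^{-3d}$, the following hold at all times.
\begin{itemize}
\item[(a)] $\sum_{x\in Q}f^{\le R}(x,S)\le C(|F\cap S|+\log n)$.
\item[(b)] If $F\cap S=\emptyset$ and $F\cap\Omega\subseteq Q$, then the number of queried vertices with a ladder to $S$ inside $\Omega$ is $\preceq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Reveal pairs one at a time. Consider the pairs $xy$ examined while $x$ is being queried and $y\in S$ is undiscovered. Let $Z$ be the sum of $f^{\le R}(x-y)$ over these pairs, and let $Y\le|F\cap S|$ be the number that are edges.

None of these pairs was examined earlier. So $\exp(cZ-Y)$ is a supermartingale for a small $c>0$. With probability at least $1-n^{-4d}$, we therefore have $Z\le C(Y+\log n)$ at all times. The pairs in which $y$ was already discovered contribute at most $D|F\cap S|$ to the sum in (a). This proves (a).

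For (b), put $\beta=c_1h^df(h)$ and define
\[
A_0=S,\qquad A_i^+=A_i\cup\{x:f^{\le h}(x,A_i)\ge\beta\},\qquad A_{i+1}=A_i^+\cap\Omega .
\]
Along a ladder, each point of $B(y_{i+1},a)$ is within distance $h$ of all of $B(y_i,a)$. By induction, $B(y_i,a)\subseteq A_i$ for $i\ge1$. So every vertex with a ladder lies in $A_j^+$, where $j=\lfloor C_1\nu\rfloor$.

Apply (a) to each of $A_0,\dots,A_j$. At a time as in (b), put $N_i=|F\cap A_i|$. Then $N_0=0$ and
\[
N_{i+1}\le|Q\cap A_i^+|\le N_i+C\beta^{-1}(N_i+\log n).
\]
Hence $|Q\cap A_j^+|\le(C/\beta)^{j+1}\log n$. Since $\beta\ge c/\log^2(2h)$, we have $\log(C/\beta)\le C\min\{h,\log\log n\}$. Also $\nu\le1+A\log\log n/h$. Together these give $(C/\beta)^{j+1}\preceq1$.
\end{proof}

We apply this lemma $O(n^{d+1})$ times below, so whp its conclusions hold in all these applications.

\subsection{Proof of Lemma~\ref{lem:upper}(a)}

Let $L_n=\lceil\log^{C_2}n\rceil$ with $C_2$ large, so that $L_nR_n\ge2H$. We claim that whp, for all vertices $v$ and all $R_n\le R\le\Delta$,
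\begin{equation}\label{eq:attach}
|\cC_R(v)|\ge L_n\quad\Longrightarrow\quad v\lr\cB\ \text{ in }G_{\le R}[B(v,2L_nR)].
\end{equation}

Put $\Omega=\Omega'=B(v,2L_nR)$ and $S=\cB\cap\Omega$. Explore the whole component of $v$ in $G_{\le R}[\Omega]$. By Lemma~\ref{lem:ladder}, every regular vertex of $B(v,L_nR)$ has a ladder to $S$ inside $\Omega$. If the component avoids $S$, then Lemma~\ref{lem:explore}(b) shows that it contains $\preceq1$ such vertices.

On the other hand, if $|\cC_R(v)|\ge L_n$, the component contains a connected set of $L_n$ vertices inside $B(v,L_nR)$. The bounds in Lemmas~\ref{lem:shatter} and~\ref{lem:explore} do not depend on $C_2$. So for large $C_2$ this contradicts Lemma~\ref{lem:shatter}, which proves \eqref{eq:attach}.

The backbone lies in one component of $\omega\subseteq G_{\le R_n}$ and has at least $n^d/L_n$ vertices. Part (a) follows. \qed

\subsection{Proof of Lemma~\ref{lem:upper}(b)}

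Put $\rho_0=3L_n\max\{\xi_t,R_n\}$. By \eqref{eq:attach} and \eqref{eq:core}, for every $\rho\ge\rho_0$ all of $S_\rho$ is joined to $t$ in $G[B(t,\rho)]$.

Once a vertex of such an $S_\rho$ is discovered, best-first search never queries outside $B(t,\rho)$ again. Indeed, fix a path from that vertex to $t$ inside the ball. Until $t$ is found, the last discovered vertex on this path is unqueried, and it lies in the ball. Consequently, just before the last query outside $B(t,\rho)$, we have
\begin{equation}\label{eq:last}
F\cap S_\rho=\emptyset,\qquad F\cap B(t,\rho)\subseteq Q .
\end{equation}
For every integer $\rho\in[2H,\Delta]$, apply Lemma~\ref{lem:explore} to best-first search with $R=\Delta$, $\Omega'=\T$, $\Omega=B(t,\rho)$ and $S=S_\rho$. For $\rho\ge\rho_0$ this gives two bounds.

\subsubsection*{Short steps}
By \eqref{eq:last} and Lemmas~\ref{lem:ladder} and~\ref{lem:explore}(b), the number of regular vertices queried in the shell $\rho<|x-t|\le\rho+h-2a$ is $\preceq1$.

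\subsubsection*{Long steps}
Let $20H\le r\le\rho$ and $\rho<|x-t|\le\rho+r/8$. Let $u$ be at distance $\lceil r/2\rceil$ from $x$ on a shortest lattice path to $t$. Then
\[
B(u,r/4)\subseteq B(x,r)\cap B(t,\rho-H).
\]
This ball contains $c(r/H)^d$ disjoint balls of radius $H$. Each of them contains $\cK_z$ for a core site $z$, and $\cK_z\subseteq S_\rho$ by \eqref{eq:core}. Hence
\[
f(x,S_\rho)\ge cr^df(r)/\log^{2d}n .
\]
By \eqref{eq:last}, \eqref{eq:mono} and Lemma~\ref{lem:explore}(a), the number of vertices queried in this shell is $\preceq1/(r^df(r))$.

\subsubsection*{Summing over scales}
Let $\rho_0\le\rho<\Delta$, and consider the annulus $\rho<|x-t|\le2\rho$. Let $r\le\rho$ be the power of two that maximizes $r^{d+1}f(r)$. Splitting $V(\rho)$ into dyadic ranges gives
\[
V(\rho)\le Cr^{d+1}f(r)\log n .
\]
If $r\ge20H$, cover the annulus by $O(\rho/r)$ shells and use long steps. The number of queries in it is $\preceq\rho/(r^{d+1}f(r))\preceq\rho/V(\rho)$.

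If $r<20H$, then $V(\rho)\preceq H\preceq h$ by \eqref{eq:mono}. Cover the annulus by $O(\rho/h)$ shells and use short steps. The number of regular queries in it is $\preceq\rho/h\preceq\rho/V(\rho)$.

In both cases the count is $\preceq\tau$. There are $O(\log n)$ annuli to consider, and $B(t,\rho_0)$ has $O(\rho_0^d)$ vertices. So the search queries $\preceq\rho_0^d+\tau$ regular vertices in all. The queried set is connected, and Lemma~\ref{lem:shatter} gives the same bound for its total size. \qed

\section{Proofs of the Applications}

We start with a lemma showing that long edges create hard targets.

\begin{lemma}[Hard targets]\label{lem:pendant}
Assume (A1) and $\sup_nf_n(1)<1$. For every $R$,
\[
\PP(s\lr t,\ |\cC_R(t)|=1)\ge c\,\PP(s\lr t)\sum_{|x|>R}f(x).
\]
\end{lemma}

\begin{proof}
Fix $t$, and fix $y$ with $|y-t|>R$. If $s\lr y$, then either $s\lr y$ in $G-t$ or $s\lr t$ in $G-y$. The reflection exchanging $y$ and $t$ shows that these two events are equally likely. So the first has probability at least $\PP(s\lr t)/2$. Independently of it, $ty$ is the only edge at $t$ with probability at least $cf(y-t)$. The resulting events are disjoint for different $y$, and we sum over $y$.
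\end{proof}

\subsection*{Proof of Corollary~\ref{cor:nav}}
Condition (N2) says that $\tau\preceq1$. By Lemma~\ref{lem:lower}, it is necessary.

If (N1) fails, then along a subsequence there is $R_n$, growing faster than every power of $\log n$, with $\sum_{|x|>R_n}f_n(x)\ge c$. Lemmas~\ref{lem:pendant} and~\ref{lem:lower} show that $T\ge R_n^d/(2\log^2n)$ with conditional probability bounded away from zero. So (N1) is necessary too.

Conversely, let $R=\lceil\log^Cn\rceil$ with $C\ge1$. By \eqref{eq:couple}, for fixed $L$ and large $n$,
\begin{equation}\label{eq:xi}
\PP(R<\xi_t<\infty)\le L\sum_{|x|>R}f_n(x)+\PP(|\cC_R(t)|\ge L,\ \xi_t>R).
\end{equation}
Choose $L$ by Theorem~\ref{thm:local}, and then $C$ by (N1), to make both terms small. Theorem~\ref{thm:main}(ii) and (N2) now give navigability. \qed

\subsection*{Proof of Theorem~\ref{thm:critical} and Theorem~\ref{thm:other}(c)}
In both settings $Z_n\to\infty$, so the largest shortcut probability tends to zero. Suppose that the share of $Z_n$ coming from lengths at most $R_n$ tends to $u$.

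Explore a fixed number $L$ of vertices of $\cC_{R_n}(t)$. The numbers of shortcuts found at these vertices are asymptotically independent $\mathrm{Poi}(p\lambda u)$ variables. Whp no shortcut lands within bounded distance of a vertex found earlier. So the exploration converges in law to that of the limit in Section~\ref{sec:kle}, restricted to marks at most $u$. Explorations from $s$ and from $t$ are asymptotically independent, since whp they do not meet.

If $\log n\le R_n\le n^{1-\varepsilon}$, Theorem~\ref{thm:local} now gives $\PP(\xi_t\le R_n)\to\vartheta(u)$. In the two settings we may take:
\begin{itemize}
\item for $\ell=d$: $R_n=n^u$, with $0<u<1$;
\item for $\ell=d+\kappa/\sqrt{\log n}$: $R_n=e^{x\sqrt{\log n}}$, with $x>0$ and $u=1-e^{-\kappa x}$.
\end{itemize}
Letting $u\uparrow1$ gives $\liminf\PP(\xi_t<\infty)\ge\vartheta(1)$. The exploration with all edges gives the matching upper bound.

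Thus the events $\{\xi_s<\infty\}$, $\{\xi_t<\infty\}$ and $\{\xi_t\le R_n\}$ are approximated arbitrarily well by events about bounded explorations. By Theorem~\ref{thm:local}, whp the vertices $x$ with $\xi_x<\infty$ form one component. The first and second moments of its density tend to $\vartheta(1)$ and $\vartheta(1)^2$, which gives its size. Moreover,
\[
\PP(\xi_t\le R_n\mid s\lr t)\to\vartheta(u)/\vartheta(1).
\]

For $\ell=d$ we have $V(R)\asymp1+R/\log n$, so $\tau\preceq1$. For $\ell=d+\delta$ with $\delta=\kappa/\sqrt{\log n}$, we have $V(R)\asymp1+\delta R^{1-\delta}$, so $\tau\asymp n^\delta/\delta$. The claims follow from Theorem~\ref{thm:main}. \qed

\subsection*{Proof of Theorem~\ref{thm:other}(a), (b) and (d)}
For (a), the mean degree beyond length $\log n$ tends to zero. By \eqref{eq:xi}, whp either $\xi_t\le\lceil\log n\rceil$ or $\xi_t=\infty$. Also $V(R)\asymp\sum_{r\le R}r^{d-\ell}$, so $\tau=n^{\min\{\ell-d,1\}}$ up to a logarithmic factor.

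For (b), we have $V(R)\asymp1+R^{d+1-\ell}/n^{d-\ell}$, so $\tau\asymp n^{(d-\ell)/(d+1-\ell)}$. The mean degree on lengths in $(k,n/\log n]$ tends to zero. By \eqref{eq:couple}, $\limsup\PP(\xi_t\le n/\log n)\le\PP(\Gamma\ge L)$ for every $L$. Since $\PP(\xi_t\le k)\to\PP(\Gamma=\infty)$, whp either $\xi_t\le k$ or $\xi_t>n/\log n$. Theorem~\ref{thm:main} now gives (a) and (b).

For (d), put $\delta=1/\sqrt{\log n}$. Under the law proportional to $|x|^{-\ell}$, the length of a shortcut decreases stochastically in $\ell$.

If $\ell_n\ge d+\delta$, it follows that $V(\Delta)\le Cn^{1-\delta}$. Then $\tau\ge ce^{\sqrt{\log n}}$, and Lemma~\ref{lem:lower} applies.

If $\ell_n\le d+\delta$, the mean degree beyond length $R=\lfloor e^{\sqrt{\log n}}\rfloor$ is at least $p\lambda/e-o(1)$. Lemmas~\ref{lem:pendant} and~\ref{lem:lower} then give $T\ge R^d/(2\log^2n)$ with conditional probability bounded away from zero. \qed

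\section{Concluding Remarks}

Decentralized search in these networks has exactly two obstructions: slow progress across some scale, and a target that can be entered only through long edges. The first is a property of the kernel. The second is visible in the local limit once edges carry their lengths. Kleinberg's exponent removes the first obstruction, while his intact lattice removes the second.

Our proofs use independent edges on the torus, and we have not treated the variant with a fixed number of outgoing shortcuts per vertex that is studied in \cite{AIS,Kle}. We also do not determine the polylogarithmic factor. It is natural to ask whether best-first search is optimal up to a constant, and how the formula changes when the target may search as well.

\appendix

\section{Two Large Clusters: Proof of Lemma~\ref{lem:ghost}}\label{app:ghost}

This is a finite-volume form of the argument of \cite{AKN,Hut}. Let $\mathbf 1_e$ indicate that the pair $e$ is an edge, and put $\phi(j)=\min\{1,j/L\}$. For a cluster $\cC$, let $Z(\cC)$ be the sum of $q_e-\mathbf 1_e$ over the pairs $e$ that meet $\cC$. Then
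\begin{equation}\label{eq:ghost}
\sum_{x\in\Lambda}\frac{Z(\cC(x))}{\max\{L,|\cC(x)|\}}=\sum_{\cC}\phi(|\cC|)Z(\cC)=\sum_e(q_e-\mathbf 1_e)\phi_e,
\end{equation}
where $\phi_e$ is the sum of $\phi(|\cC|)$ over the one or two clusters that meet $e$.

Condition on all pairs other than $e$. The term for $e$ on the right has conditional mean $q_e(1-q_e)$ times the decrease in $\phi_e$ when $e$ is added. This decrease is nonnegative, because $\phi$ is subadditive. It equals $1$ if, without $e$, the endpoints lie in distinct clusters of size at least $L$. So the mean of \eqref{eq:ghost} is at least half of the sum in the lemma.

Now explore $\cC(x)$ one vertex at a time. Let $M_j$ be the sum of $q_e-\mathbf 1_e$ over the pairs revealed by the first $j$ queries. This is a martingale with $\E M_j^2\le Dj$, and $Z(\cC(x))=M_{|\cC(x)|}$. By Doob's inequality,
\[
\E\sup_j\frac{|M_j|}{\max\{L,j\}}\le\sum_{i\ge0}\frac{2\sqrt{D2^{i+1}L}}{2^iL}\le10\sqrt{D/L}.
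\]
Hence the mean of \eqref{eq:ghost} is at most $10|\Lambda|\sqrt{D/L}$. \qed

\end{document}
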